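\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\ricci}{\mathrm{Ric}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}

\title[Non-shrinking Ricci solitons from homogeneous spheres]{Non-shrinking Ricci solitons of cohomogeneity one from homogeneous spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cone over a homogeneous sphere is the asymptotic cone of a gradient expanding Ricci soliton of cohomogeneity one. The soliton is either smooth on $\mathbb{R}^{n+1}$, $\mathbb{HP}^{m+1}\backslash\{*\}$ or $\mathbb{OP}^2\backslash\{*\}$, or it has one conical point modelled on the Jensen or Bourguignon--Karcher sphere. The singular case occurs only for a null set of cones, and it cannot be omitted. Chi's 3-parameter families on $\mathbb{H}^{m+1}$ and $\mathbb{HP}^{m+1}\backslash\{*\}$ extend to 4-parameter families of expanding solitons. In the steady case we show that his families are exhaustive, even among solitons that are only $Sp(m+1)$-invariant.
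\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient Ricci soliton} is a Riemannian manifold $(M,g)$ with a function $f$ such that
\begin{equation}\label{eqn_RS}
\ricci+\nabla^2f+\lambda g=0
\end{equation}
for a constant $\lambda$. It is steady if $\lambda=0$ and expanding if $\lambda>0$. In the second case we scale so that $\lambda=1$. An expanding soliton that is asymptotic to a cone generates a Ricci flow coming out of that cone, and a basic problem is to decide which cones occur.

General existence results impose a curvature condition or a K\"ahler structure on the cone. Deruelle \cite{Der} treated cones with positive curvature operator, and Conlon--Deruelle \cite{CD} treated K\"ahler cones with a suitable resolution. Bamler--Chen \cite{BC} used a degree theory to treat cones over $\mathbb{S}^3$ with non-negative scalar curvature. In cohomogeneity one, the classical examples are due to Bryant \cite{Bry} and Cao \cite{Cao}. Nienhaus--Wink \cite{NW} realized all cones over the product of a round sphere and a Ricci-flat manifold, and Rajan \cite{Raj} computed a cohomogeneity one degree for the link $\mathbb{S}^2\times\mathbb{S}^1$. Donovan \cite{Don} found an open family of $SU(2)$-invariant expanding solitons on $\mathbb{R}^4$.

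The closest work to ours is that of Chi \cite{Chi24}, which extends the solitons of Wink \cite{Win} and the Einstein metrics of \cite{Chi21}. Chi constructed 3-parameter families $\gamma(s_1,s_2,s_3,s_4)$ on $\mathbb{H}^{m+1}$ and $\zeta(s_1,s_2,s_3,s_4)$ on $\mathbb{HP}^{m+1}\backslash\{*\}$ of complete $Sp(m+1)U(1)$-invariant non-shrinking solitons, and a 2-parameter family $\tilde\gamma$ on $\mathbb{O}^2$. His construction requires $s_1,s_2\geq0$, which restricts the direction in which the orbits are squashed, and it does not determine which cones occur. In this paper we drop the extra $U(1)$ symmetry and the sign conditions.

By \cite{Zil}, every homogeneous metric on $\mathbb{S}^n$, $n\geq2$, is isometric to a metric $\hat g=\sum_{j\in I}\alpha_j^2Q_j$ from the following list. Here $Q_j$ is the restriction of the unit round metric to a summand of dimension $d_j$ of the isotropy representation.
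\begin{center}
\begin{tabular}{lllll}
Case & $\G$ & $n$ & $(d_j)_{j\in\F}$ & $d_0$\\
\hline\hline
$\mathbb{R}$ & $SO(n+1)$ & $n$ & $(n)$ & $0$\\
$\mathbb{C}$ & $U(m+1)$, $m\geq1$ & $2m+1$ & $(1,2m)$ & $0$\\
$\mathbb{H}$ & $Sp(m+1)$, $m\geq0$ & $4m+3$ & $(1,1,1)$ & $4m$\\
$\mathbb{O}$ & $\spin(9)$ & $15$ & $(7)$ & $8$\\
\hline
\end{tabular}
\end{center}
The index set $I$ consists of the \emph{fibre} indices $\F=\{1,\dots\}$ and, if $d_0>0$, the \emph{base} index $0$. Put $d=n-d_0\geq2$. If $d_0>0$, the fibre is the Hopf fibre $\mathbb{S}^d$. If $d_0=0$, we regard the whole sphere as the fibre. The fibre is \emph{round} if the $\alpha_j$ with $j\in\F$ are all equal.

If $d_0>0$, let $g_*=\sum(\alpha_j^*)^2Q_j$ be the Jensen or Bourguignon--Karcher metric, scaled so that $\ricci=(n-1)g_*$. Its fibre is round, and $(\alpha_1^*/\alpha_0^*)^2$ equals
$$\rho_*:=\frac{d-1}{d_0+2d},$$
which is $\frac1{2m+3}$ in case $\mathbb{H}$ and $\frac3{11}$ in case $\mathbb{O}$. We consider solitons of the form
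\begin{equation}\label{eqn_metric}
g=dt^2+\sum_{j\in I}a_j^2(t)Q_j,\qquad f=f(t).
\end{equation}

\begin{definition}
An expanding soliton \eqref{eqn_metric} is \emph{asymptotically conical} (AC) if it is defined for all large $t$ and $t\dot a_j/a_j\to1$ for each $j$. By Lemma \ref{lem_AC}, the limits $\alpha_j=\lim a_j/t>0$ then exist and the curvature is $O(t^{-2})$. We call $\hat g=\sum\alpha_j^2Q_j$ the \emph{link} of the soliton. Its asymptotic cone is $dt^2+t^2\hat g$.
\end{definition}

\begin{definition}
A soliton \eqref{eqn_metric} has \emph{type} I, II or III if, as $t\to0$, we have $\dot f\to0$ and the corresponding condition below holds.
\begin{enumerate}
\item[(I)] $(a_j,\dot a_j)\to(0,1)$ for all $j\in I$.
\item[(II)] $d_0>0$, $(a_j,\dot a_j)\to(0,1)$ for $j\in\F$, and $(a_0,\dot a_0)\to(c_0,0)$ with $c_0>0$.
\item[(III)] $d_0>0$ and $(a_j,\dot a_j)\to(0,\alpha_j^*)$ for all $j\in I$.
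\end{enumerate}
\end{definition}

By Lemma \ref{lem_smooth}, an AC soliton of type I is smooth and complete on $\mathbb{R}^{n+1}$, and one of type II is smooth and complete on $\mathbb{HP}^{m+1}\backslash\{*\}$ or $\mathbb{OP}^2\backslash\{*\}$. A soliton of type III has one singular point, at which the tangent cone is the Ricci-flat cone over $g_*$. Write $\mathcal{Y}=\mathrm{vol}^{2/n}\cdot\mathrm{scal}$ for the normalized scalar curvature of a homogeneous metric. We prove the following.

\begin{theorem}\label{thm_1}
Every homogeneous metric $\hat g$ on $\mathbb{S}^n$, $n\geq2$, is the link of a $\G$-invariant AC expanding gradient Ricci soliton of type I, II or III.
\begin{enumerate}
\item If $\hat g$ is a Berger metric or a left-invariant metric on $\mathbb{S}^3$, the soliton can be taken smooth and complete on $\mathbb{R}^{n+1}$.
\item If $d_0>0$, the links of AC solitons of type III form a Lebesgue null set of $\alpha\in(0,\infty)^I$, and they satisfy $\mathcal{Y}(\hat g)\leq\mathcal{Y}(g_*)$. Every other $\hat g$ is the link of a smooth complete soliton.
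\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_2}
Let $m\geq1$. Each of $\mathbb{H}^{m+1}$ and $\mathbb{HP}^{m+1}\backslash\{*\}$ carries a continuous 4-parameter family of complete $Sp(m+1)$-invariant AC expanding solitons. It contains the non-Einstein expanding solitons $\gamma$, respectively $\zeta$, of \cite{Chi24}. For a generic member, the functions $a_1,a_2,a_3$ are pairwise distinct.
\end{theorem}

When the fibre of the link is round, we determine the type exactly. This covers all $\spin(9)$-invariant links, and it shows that type III is needed in Theorem \ref{thm_1}.

\begin{theorem}\label{thm_3}
Let $d_0>0$, let $\hat g$ have round fibre, and put $\hat\rho=\alpha_1^2/\alpha_0^2$. An AC soliton of type I, II or III with link $\hat g$ has
\begin{center}
type I if $\hat\rho>\rho_*$,\qquad type II if $\hat\rho<\rho_*$,\qquad type III if $\hat\rho=\rho_*$.
\end{center}
If $\hat\rho=\rho_*$, then $\hat g$ is not the link of any smooth complete $\G$-invariant expanding gradient soliton with one end.
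\end{theorem}

For steady solitons, no enlargement of Chi's families is possible.

\begin{theorem}\label{thm_4}
Let $d_0>0$, and let $g$ be a complete $\G$-invariant steady gradient Ricci soliton, possibly Ricci-flat, on $\mathbb{H}^{m+1}$, $\mathbb{HP}^{m+1}\backslash\{*\}$, $\mathbb{O}^2$ or $\mathbb{OP}^2\backslash\{*\}$. Then $a_j\leq a_0$ for all $j$, and in case $\mathbb{H}$ the two largest of $a_1,a_2,a_3$ coincide.

Consequently, a non-flat soliton of this kind on $\mathbb{H}^{m+1}$ or $\mathbb{HP}^{m+1}\backslash\{*\}$ is $Sp(m+1)U(1)$-invariant, and it is homothetic to $\gamma(s_1,s_2,0,s_4)$ or $\zeta(s_1,s_2,0,s_4)$ with $s_1,s_2,s_4\geq0$. On $\mathbb{O}^2$ it is homothetic to $\tilde\gamma(s_1,0,s_4)$ with $s_1,s_4\geq0$.
\end{theorem}

The solitons listed in Theorem \ref{thm_4} are complete by \cite{Chi21,Chi24}, so this is a classification. The expanding case compares with earlier work as follows.

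\begin{center}\small
\begin{tabular}{lll}
Link & Earlier smooth examples & Links realized smoothly here\\
\hline\hline
left-invariant $\mathbb{S}^3$ & cones with $\mathrm{scal}\geq0$ \cite{BC}; an open family \cite{Don} & all\\
Berger $\mathbb{S}^{2m+1}$ & K\"ahler \cite{Cao} or positively curved \cite{Der} cones & all\\
$Sp(m+1)$, $m\geq1$ & families with extra symmetry \cite{Win,Chi24} & all outside a null set\\
$\spin(9)$ & families with $a_1\leq a_0$ \cite{Win,Chi24} & all but multiples of $g_*$\\
\hline
\end{tabular}
\end{center}

\begin{remark}
We do not prove that the soliton in Theorem \ref{thm_1} is unique. When the fibre of $\hat g$ is not round, we also do not locate the null set exactly.
\end{remark}

\begin{remark}
The use of a degree is inspired by \cite{BC,Raj}. Maximum principles for ratios of the $a_j$ appear in \cite{App,Chi21,Chi24}, and in the recent classification of non-collapsed steady solitons of cohomogeneity one in dimensions four and five by Deng--Wang \cite{DeW}. Theorem \ref{thm_4} parallels Sbiti's classification of ancient homogeneous Ricci flows on spheres \cite{Sbi}. The Einstein analogue of Theorem \ref{thm_1} was studied by Li \cite{Li}.
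\end{remark}

Section \ref{sec_equation} sets up the equation and its monotonicity properties. In Section \ref{sec_existence} we solve a boundary value problem between two principal orbits and pass to a limit, so that the topology does not have to be chosen in advance. Section \ref{sec_asymptotics} studies the two ends of the limit and proves Theorems \ref{thm_1} and \ref{thm_2}. Theorems \ref{thm_3} and \ref{thm_4} are proved in Sections \ref{sec_round} and \ref{sec_steady}.

\section{Cohomogeneity one Ricci soliton equation}\label{sec_equation}

Put $u_j=\log a_j$ and $x_j=a_j^2$. The Ricci eigenvalues $r_j$ of the orbit are as follows; see \cite{Zil}.
\begin{equation}\label{eqn_ricci}
\begin{aligned}
\mathbb{R}:\quad& r_1=\frac{n-1}{x_1};\\
\mathbb{C}:\quad& r_1=\frac{2mx_1}{x_2^2},\qquad r_2=\frac{2m+2}{x_2}-\frac{2x_1}{x_2^2};\\
\mathbb{H}:\quad& r_i=\frac{2(x_i^2-(x_j-x_k)^2)}{x_1x_2x_3}+\frac{4mx_i}{x_0^2},\qquad r_0=\frac{4m+8}{x_0}-\frac{2(x_1+x_2+x_3)}{x_0^2};\\
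\mathbb{O}:\quad& r_1=\frac6{x_1}+\frac{8x_1}{x_0^2},\qquad r_0=\frac{28}{x_0}-\frac{14x_1}{x_0^2}.
\end{aligned}
\end{equation}
Here $\{i,j,k\}=\{1,2,3\}$. The scalar curvature $r_s=\sum d_jr_j$ satisfies $\partial r_s/\partial u_j=-2d_jr_j$. We give $\mathbb{R}^I$ the norm $|w|^2=\sum d_jw_j^2$, and write $\one=(1,\dots,1)$ and $w^\circ=w-\frac1n(\sum d_jw_j)\one$. Define
$$H=\sum d_j\dot u_j,\qquad p=-\dot f,\qquad \xi=H+p,\qquad v=\prod a_j^{d_j},\qquad N=e^{-f}v.$$
For a function $w(t)$ we have $\Delta_fw=\ddot w+\xi\dot w=N^{-1}(N\dot w)^{\cdot}$. By \cite{DW}, equation \eqref{eqn_RS} for the metric \eqref{eqn_metric} is
\begin{equation}\label{eqn_system}
\Delta_fu_j=r_j+\lambda,\qquad \dot\xi=\lambda-|\dot u|^2.
\end{equation}

Every $\G$-invariant gradient soliton with principal orbit $\mathbb{S}^n$ has the form \eqref{eqn_metric}. Indeed, $f$ can be averaged over $\G$, and only case $\mathbb{H}$ has equivalent summands. There the orbit metric on $\mathrm{Im}\,\mathbb{H}$ is a matrix $S(t)$, and the mixed components of \eqref{eqn_RS} read $\mathrm{tr}(S^{-1}\dot S\,\mathrm{ad}_X)=0$ for all $X\in\mathrm{Im}\,\mathbb{H}$. Thus $S$ and $\dot S$ commute. We diagonalize both at one time by the right action of $Sp(1)$, and uniqueness for ODEs keeps $S$ diagonal.

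Set $E=\xi^2-|\dot u|^2-r_s-(n-1)\lambda$. Differentiation gives
\begin{equation}\label{eqn_Ep}
\dot E=2\lambda p,\qquad \dot p+\xi p=E,\qquad \Delta_fp=(\lambda+|\dot u|^2)p.
\end{equation}
We also use B\"ohm's functional $B=v^{2/n}(r_s+|\dot u^\circ|^2)$; see \cite{Boh,DHW}. With $\omega=\xi-H/n$, we have
\begin{equation}\label{eqn_bohm}
\dot B=-2\omega v^{2/n}|\dot u^\circ|^2,\qquad
\omega^2=\frac{n-1}n\left(r_s+|\dot u^\circ|^2+(n-1)\lambda+E\right)+\frac{p^2}n.
\end{equation}

An index $\ell\in\F$ is \emph{leading} if $u_\ell=\max_{j\in\F}u_j$. We then write
$$a=a_\ell,\qquad s=u_\ell,\qquad q=\dot u_\ell,\qquad \rho=a^2/a_0^2,$$
with $\rho=0$ if $d_0=0$. Positive constants $K$ and $c$ may change from line to line.

\begin{lemma}\label{lem_curvature}
Let $\ell$ be leading.
\begin{enumerate}
\item $r_\ell\geq a^{-2}$.
\item For $i,j\in\F$ we have $r_i-r_j=V_{ij}(u)(u_i-u_j)$ with $V_{ij}$ smooth. It is positive if $i$ is leading or if the fibre is nearly round.
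\item If $d_0>0$, then $r_0>0$ for $\rho\leq1$, and $r_\ell>r_0$ for $\rho>1$.
\item If $u_\ell-u_j\leq k$ for all $j\in I$, then $|r_j|\leq K(k)a^{-2}$ for all $j\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (4) is immediate from \eqref{eqn_ricci}. In case $\mathbb{C}$ we have $r_1-r_2=(2m+2)(x_1-x_2)/x_2^2$. If $d_0>0$ and the fibre is round, then with $A=d_0+3d-1$,
\begin{equation}\label{eqn_round}
a^2r_\ell=d-1+d_0\rho^2,\quad a^2r_0=A\rho-2d\rho^2,\quad a^2(r_\ell-r_0)=(d-1)(1-\rho)\Big(1-\frac\rho{\rho_*}\Big).
\end{equation}
These formulas settle every case except $\mathbb{H}$. In that case, (2) follows from
\begin{equation}\label{eqn_difference}
r_i-r_j=(x_i-x_j)\left(\frac{4(x_i+x_j-x_k)}{x_1x_2x_3}+\frac{4m}{x_0^2}\right).
\end{equation}
Let $x=x_\ell$, let $y,z\leq x$ be the other two fibre components, and put $\sigma=(y+z)/x\leq2$. Then
$$xr_\ell=2(3-\sigma)+4m\rho^2+\frac{2(x-y)(x-z)(x+y+z)}{xyz},\qquad xr_0=(4m+8)\rho-2(1+\sigma)\rho^2.$$
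This gives (1) and the first part of (3). It also gives
\begin{equation}\label{eqn_base}
x(r_\ell-r_0)\geq(\rho-1)\big((4m+2)\rho-6+2\sigma(\rho+1)\big),
\end{equation}
which is positive for $\rho>1$ and $m\geq1$.
\end{proof}

\begin{lemma}\label{lem_monotone}
Consider a solution of \eqref{eqn_system}.
\begin{enumerate}
\item Suppose that at time $t_0$ the index $\ell$ is leading and $\dot u_\ell\geq\dot u_j$ for all $j\in\F$. Then each $u_\ell-u_j$, $j\in\F$, either vanishes identically or is positive and non-decreasing for $t>t_0$. If also $\rho(t_0)\leq1$ or $\dot\rho(t_0)\geq0$, then for $t>t_0$ the function $\rho$ is non-decreasing wherever $\rho>1$.
\item For a solution of type I, II or III, the conclusions of (1) hold with $t_0=0$ and a suitable $\ell$. Moreover, $p$ does not change sign, and $p\geq0$ implies $\dot p\geq0$ and $E\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $w=u_\ell-u_j$ solves the linear equation $\Delta_fw=V_{\ell j}w$. So it vanishes identically or is positive just after $t_0$. As long as $\ell$ is leading, $N\dot w$ is non-decreasing, so no positive $w$ returns to zero. On a component of $\{\rho>1\}$ we have $\Delta_f\log\rho\geq0$, and $\dot\rho\geq0$ at its left end.

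(2) Suppose that $w\to0$ as $t\to0$, and that $\Delta_fw=Vw$ with $V\geq0$ on $(0,t_1)$. Then $\Delta_fw^2\geq0$. If $(w^2)^\cdot$ were negative at some time, it would be negative at all earlier times, which is impossible. So $w^2$ is non-decreasing on $(0,t_1)$, and $w$ either has no zero there or vanishes identically.

Apply this to the differences $u_i-u_j$, $i,j\in\F$, near $t=0$, and then use (1). The same reasoning treats a component of $\{\rho>1\}$ that starts at $t=0$. It also applies to $w=p$ on the whole interval, by \eqref{eqn_Ep}. Finally, if $p\geq0$, then $E$ is non-decreasing and $\int_0^tNE=Np\geq0$, so $E\geq0$.
\end{proof}

\section{Existence of solitons with a prescribed cone}\label{sec_existence}

In this section $\lambda=1$. For $\theta\in[0,1]$, replace every $r_j$ by $\theta r_j$ in \eqref{eqn_system} and in the definition of $E$. The identities \eqref{eqn_Ep} and Lemma \ref{lem_monotone}(1) remain valid. We write $\mu=1+\theta a^{-2}$.

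Fix $R>0$. To each $z\in\mathbb{R}^I$ we assign initial data as follows. Determine $u\in\mathbb{R}^I$ and $E_0>0$ by
$$u_j-\tfrac12\log E_0=z_j,\qquad \max_{j\in\F}u_j=-R.$$
Let $w_j=u_j$ for $j\in\F$, and $w_0=\min\{u_0,-R\}$ if $d_0>0$. Define $H>0$, $\xi$ and $\dot u$ by
\begin{equation}\label{eqn_data}
\begin{gathered}
\frac{n-1}nH^2=\theta\max\{a^{-2},r_s\}+n-1+E_0,\qquad \xi=H,\\
\dot u=\frac Hn\one+\sqrt{\theta\max\{a^{-2}-r_s,0\}}\;\frac{w^\circ}{|w^\circ|}.
\end{gathered}
\end{equation}
If $w^\circ=0$, the fibre is round and $\rho\leq1$, so $r_s\geq da^{-2}>a^{-2}$ by Lemma \ref{lem_curvature}. The last term in \eqref{eqn_data} is therefore taken to be zero near such points, and the data depend continuously on $(z,\theta)$. At the initial time we have
\begin{equation}\label{eqn_initial}
E=\dot p=E_0,\quad p=0,\quad q=\max_{j\in I}\dot u_j\geq\frac Hn\geq\frac{\sqrt\mu}n,\quad\text{and}\quad \dot u_0=q\ \text{ if }\rho\leq1.
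\end{equation}

By Lemma \ref{lem_monotone}(1), an initially leading index stays leading. Since $(Nq)^\cdot=N(1+\theta r_\ell)>0$, we have $q>0$, and $s$ can be used as a coordinate. By \eqref{eqn_Ep}, $p$ and $\dot p$ are positive after the initial time, so $E$ increases.

Put $\kappa=p/E$, the $t$-derivative of $\frac12\log E$. From $\Delta_fE=2E$ we obtain
\begin{equation}\label{eqn_D}
\Delta_f\big(u_j-\tfrac12\log E\big)=\theta r_j+2\kappa^2.
\end{equation}
For $j=\ell$ the right side is non-negative. Hence $s-\frac12\log E$ increases, and $0\leq\kappa<q$.

Let $\Omega$ be the set of $(z,\theta)$ for which the solution reaches $s=R$, and define
$$\Phi:\Omega\to\mathbb{R}^I,\qquad \Phi_j=\big(u_j-\tfrac12\log E\big)\big|_{s=R}.$$
Since $q>0$, the set $\Omega$ is relatively open and $\Phi$ is continuous. The following estimates are uniform in $R$.

\begin{lemma}\label{lem_estimates}
For each $k>0$ there are $K,\delta>0$ with the following property. Let $R\geq k$, $(z,\theta)\in\Omega$ and $\max_j|\Phi_j(z,\theta)|\leq k$. Then for all $j\in I$ and $-R\leq s'\leq s\leq R$,
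\begin{gather}
u_\ell-u_j\leq2k,\qquad |\dot u_j|\leq Kq,\qquad N(s')\leq Ke^{-2(s-s')}N(s),\label{eqn_est1}\\
\frac{\mu}{K(\sqrt\mu+a)}\leq q\leq K\sqrt\mu,\qquad |\xi|\leq K(\sqrt\mu+a),\label{eqn_est2}\\
K^{-1}a^2\leq E\leq K(1+a^2),\qquad p+a_j\leq K(1+a).\label{eqn_est3}
\end{gather}
For $0\leq s\leq R$ we also have
\begin{equation}\label{eqn_est4}
\big|u_j-\tfrac12\log E-\Phi_j\big|+\Big|\frac d{ds}\big(u_j-\tfrac12\log E\big)\Big|\leq Ke^{-\delta s}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{eqn_est1}.} The bound $u_\ell-u_j\leq2k$ holds at $s=R$, so it holds throughout by Lemma \ref{lem_monotone}(1). Lemma \ref{lem_curvature} then gives
$$\mu\leq1+\theta r_\ell\leq K\mu,\qquad |1+\theta r_j|\leq K\mu.$$
By \eqref{eqn_data} and \eqref{eqn_initial}, initially $|\dot u_j|\leq Kq$ and $q^2\leq K(\mu+E_0)$. Comparing $(N\dot u_j)^\cdot=N(1+\theta r_j)$ with $(Nq)^\cdot$ gives $|\dot u_j|\leq Kq$ throughout.

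Suppose $d_0>0$. The set $\{\rho\leq1\}$ is an initial interval, possibly empty. On it $r_0>0$, so $\dot u_0>0$ by \eqref{eqn_initial}. After it, $s-2k\leq u_0\leq s$. Hence
\begin{equation}\label{eqn_u0}
u_0(s')\leq u_0(s)+2k\qquad\text{for }s'\leq s.
\end{equation}
The bound on $N$ follows, because $e^{-f}$ increases, $s-2k\leq u_j\leq s$ for $j\in\F$, and $d\geq2$.

\emph{Step 2: an upper bound for $q$.} Integrate $\frac d{ds}(Nq)^2=2N^2(1+\theta r_\ell)$, and use the bound on $N$ together with $\mu(s')\leq e^{2(s-s')}\mu(s)$. This gives
\begin{equation}\label{eqn_q}
q^2\leq K\big(\mu+E_0e^{-4(s+R)}\big).
\end{equation}
Since $E$ increases, $E_0\leq e^{2R+2k}$. As $R\geq k$, it follows that $q\leq K$ for $s\geq0$.

\emph{Step 3: proof of \eqref{eqn_est4}.} The monotonicity of $s-\frac12\log E$ gives $E\geq e^{-2k}a^2$. For $s\geq0$ we have $|H|\leq K$, so $E\geq\xi p\geq p(p-K)$. Hence $p\leq\sqrt E+K$ and $\kappa\leq K/a$.

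Let $\psi=\frac d{ds}(u_j-\frac12\log E)=(\dot u_j-\kappa)/q$, so that $|\psi|\leq K$. By \eqref{eqn_D},
$$\frac{d\psi}{ds}=\frac{\theta r_j+2\kappa^2-(1+\theta r_\ell)\psi}{q^2}.$$
For $s\geq0$ we have $|\theta r_j+2\kappa^2|\leq Ke^{-2s}$ and $q^2\leq K$. So $\frac d{ds}|\psi|\leq-|\psi|/(2K)$ wherever $|\psi|\geq2Ke^{-2s}$. Therefore $|\psi|\leq Ke^{-\delta s}$ for some $\delta>0$. Integrating from $s$ to $R$ proves \eqref{eqn_est4}.

\emph{Step 4: the remaining bounds.} By \eqref{eqn_est4} and $p\leq\sqrt E+K$, the bounds \eqref{eqn_est3} hold for $s\geq0$. They extend to $s\leq0$ by \eqref{eqn_u0} and the monotonicity of $E$ and $p$. In particular $E_0\leq K$, so \eqref{eqn_q} gives $q\leq K\sqrt\mu$. The bound on $\xi$ follows from the definition of $E$.

Finally, $\dot q\geq\mu-K(\sqrt\mu+a)q$, and the function $\mu/(\sqrt\mu+a)$ is decreasing. By \eqref{eqn_initial}, $q$ starts above a small fixed multiple of this function, and so it stays above it.
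\end{proof}

\begin{proposition}\label{prop_degree}
Let $y\in\mathbb{R}^I$ and $R\geq k>\max_j|y_j|$. Then $\Phi(z,1)=y$ for some $z$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_estimates}, the set $\Phi^{-1}(y)$ is bounded. The corresponding solutions stay in a compact subset of phase space until they reach $s=R$, and they reach it in bounded time. Hence $\Phi^{-1}(y)$ is compact. By homotopy invariance, the Brouwer degree of $\Phi(\cdot,\theta)$ over $y$ is independent of $\theta$.

Let $\theta=0$. Then $\dot u_j=q$ for all $j$, and $\dot q=1-\xi q$ with $nq\leq\xi\leq K+t$, where $t$ is measured from the initial time. So the solution exists for all $t\geq0$ and $q\geq c/(1+t)$. In particular it reaches $s=R$. Thus $\Phi(\cdot,0)$ is defined on all of $\mathbb{R}^I$, and $\Phi(z,0)=z+h(z)\one$, where $h$ is the increment of $s-\frac12\log E$. Both $s-\frac12\log E$ and $E$ increase, so $0\leq h\leq2R$. A bounded perturbation of the identity has degree one.
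\end{proof}

\begin{proposition}\label{prop_limit}
For every $\alpha\in(0,\infty)^I$ there is an AC solution of \eqref{eqn_system} on $(0,\infty)$ with link $\sum\alpha_j^2Q_j$ and with the following properties. One index $\ell$ is always leading, each $u_\ell-u_j$ with $j\in\F$ is non-decreasing, and $p\geq0$. For all small $t'\leq t$,
\begin{equation}\label{eqn_tip}
\begin{gathered}
K^{-1}t\leq a\leq Kt,\qquad K^{-1}\leq\dot a\leq K,\qquad N(t')\leq K(t'/t)^2N(t),\\
u_\ell-u_j\leq K,\qquad t|\dot u|+t|\xi|+|E|\leq K,\qquad p\leq Kt.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop_degree} with $y_j=\log\alpha_j$, and let $R\to\infty$. By Lemma \ref{lem_estimates}, a subsequence with a common leading index converges to a solution defined for all $s\in\mathbb{R}$. The limit satisfies \eqref{eqn_est1}--\eqref{eqn_est4} with $\theta=1$ and $\Phi=y$.

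For $s\leq0$, \eqref{eqn_est2} gives $K^{-1}\leq\dot a\leq K$. So $s\to-\infty$ in finite time, which we call $t=0$. The bounds \eqref{eqn_tip} follow, the last one from $Np=\int_0^tNE$.

For $s\geq0$ we have $q\leq K$, so $t\to\infty$ as $s\to\infty$. Both $H$ and $\xi^2-E$ are bounded there, so $p=\sqrt E+O(1)$ and $(\sqrt E)^\cdot=p/\sqrt E\to1$. Thus $\sqrt E\sim t$ and $\kappa\sim1/t$. By \eqref{eqn_est4}, we have $a_j/t\to\alpha_j$ and $(\dot u_j-\kappa)/q\to0$. Taking $j=\ell$ gives $q\sim\kappa$, and hence $t\dot u_j\to1$ for all $j$.
\end{proof}

\section{Asymptotics}\label{sec_asymptotics}

We keep $\lambda=1$.

\subsection{The singular orbit}
Let $'$ denote the derivative in $\tau=\log t$. Define
$$\phi_j=u_j-\tau\ \ (j\in\F),\qquad U=t^2/x_0,\qquad P_j=t\dot u_j\ \ (j\in I),\qquad \Xi=t\xi,\qquad T=t^2,$$
omitting $U$ if $d_0=0$. Then \eqref{eqn_system} becomes
\begin{equation}\label{eqn_autonomous}
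\begin{gathered}
\phi_j'=P_j-1,\qquad U'=2U(1-P_0),\qquad T'=2T,\\
P_j'=(1-\Xi)P_j+t^2r_j+T,\qquad \Xi'=\Xi+T-|P|^2.
\end{gathered}
\end{equation}
Each $t^2r_j$ is analytic in $(\phi,U)$, including at $U=0$, so this is an autonomous analytic system. The three types correspond to critical points $p_{\rm I},p_{\rm II},p_{\rm III}$, all with $T=0$. At $p_{\rm I}$ and $p_{\rm III}$ we have $P=\one$ and $\Xi=n$, with $a_j/t=1$ and $a_j/t=\alpha_j^*$ respectively. At $p_{\rm II}$ we have $\phi=0$, $U=P_0=0$, $P_j=1$ for $j\in\F$, and $\Xi=d$.

\begin{proposition}\label{prop_tip}
As $\tau\to-\infty$, the solution of Proposition \ref{prop_limit} converges to $p_{\rm I}$, $p_{\rm II}$ or $p_{\rm III}$. If $d_0=0$, it converges to $p_{\rm I}$.
\end{proposition}

\begin{proof}
By \eqref{eqn_tip}, the orbit is bounded as $\tau\to-\infty$. Its limit set $\mathcal{O}$ is compact, connected and invariant. For $j\in\F$ the function $u_\ell-u_j$ is monotone, so it is constant on $\mathcal{O}$. Therefore $P_\ell=P_j$ and $t^2(r_\ell-r_j)=0$ on $\mathcal{O}$. Lemma \ref{lem_curvature}(2), whose proof also covers $U=0$, shows that $u_\ell-u_j\to0$. So the fibre becomes round, and $P_\ell-P_j\to0$.

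Suppose first that $d_0=0$ or $\rho\to0$. In the latter case $t^2r_0\to0$, and \eqref{eqn_tip} gives
$$P_0=\frac t{N}\int_0^tN(r_0+1)\longrightarrow0.$$
In both cases, the relations $a^2E\to0$ and $ap\to0$ yield $d^2\dot a^2-d\dot a^2-d(d-1)\to0$. Hence $\dot a\to1$ and $a/t\to1$. The limit is $p_{\rm I}$ if $d_0=0$, and $p_{\rm II}$ otherwise.

Suppose now that $\limsup\rho>0$. Integrating $\dot\xi\leq1-q^2\leq1-c/t^2$ towards $t=0$ gives $\xi\geq c/t$ for small $t$. Hence $\omega=\frac{n-1}n\xi+\frac pn\geq c/t$, and $B$ is non-increasing near $t=0$ by \eqref{eqn_bohm}.

The factor $v^{2/n}$ is comparable to $t^2\rho^{-d_0/n}$. So $B\leq K\rho^{-d_0/n}$, while $B\geq c\rho^{-d_0/n}$ when $t$ and $\rho$ are small. The first bound and monotonicity show that $B$ is bounded near $t=0$. The second then shows that $\rho$ is bounded away from zero.

By \eqref{eqn_bohm}, $|P^\circ|^2$ is integrable near $\tau=-\infty$. Its derivative is bounded, so $P^\circ\to0$. Thus $t^2r_\ell=t^2r_0$ on $\mathcal{O}$. By \eqref{eqn_round} and connectedness, $\rho\to1$ or $\rho\to\rho_*$. Finally, $a^2E\to0$ gives $(n-1)\dot a^2\to\lim a^2r_\ell$. So $\dot a\to1$ or $\dot a\to\alpha_1^*$, and the limit is $p_{\rm I}$ or $p_{\rm III}$.
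\end{proof}

\begin{lemma}\label{lem_smooth}
The three critical points are hyperbolic. The unstable manifolds of $p_{\rm I}$ and $p_{\rm II}$ have dimension $|I|+1$, and that of $p_{\rm III}$ has dimension $|I|$. A soliton that converges to $p_{\rm I}$ extends smoothly over the origin of $\mathbb{R}^{n+1}$. A soliton that converges to $p_{\rm II}$ extends smoothly over $\mathbb{HP}^m$ or $\mathbb{OP}^1$.
\end{lemma}

\begin{proof}
At $p_{\rm I}$ and $p_{\rm III}$, let $\varphi\in\mathbb{R}^I$ be the variation of $u$ and $\chi$ the variation of $\Xi$. The linearized system is
$$\varphi''+(n-1)\varphi'+\chi\one=\mathcal{R}\varphi+T\one,\qquad \chi'=\chi-2\sum d_j\varphi_j'+T,\qquad T'=2T.$$
Here $\mathcal{R}$ is the derivative of $(t^2r_j)_j$. It is self-adjoint, and $\mathcal{R}\one=-2(n-1)\one$.

The block with $\varphi=\bar\varphi\one$ has eigenvalues $2,2,-1,-(n-1)$. The eigenvalue $2$ has the two-dimensional eigenspace given by $\bar\varphi'=2\bar\varphi$ and $4n\bar\varphi+\chi=T$. Each eigenvalue $\nu$ of $\mathcal{R}$ on $\one^\perp$ contributes the two roots of $\beta(\beta+n-1)=\nu$. We read off $\nu$ from the formulas in the proof of Lemma \ref{lem_curvature}.
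\begin{itemize}
\item At $p_{\rm I}$ we have $\nu=2(n+1)$ on all of $\one^\perp$, with roots $2$ and $-(n+1)$.
\item At $p_{\rm III}$ we have $\nu>0$ on the $|I|-2$ directions that squash the fibre, and each gives one positive and one negative root. On the remaining direction $\nu<0$, and both roots have negative real part.
\end{itemize}
At $p_{\rm II}$, the variables $U$ and $P_0$ enter the equations for $\Xi$ and $P_j$, $j\in\F$, only quadratically. So the linearization is the one at $p_{\rm I}$ for $\mathbb{S}^d$, together with $U'=2U$ and $P_0'=(1-d)P_0+AU+T$. This proves the first two assertions.

At $p_{\rm I}$ and $p_{\rm II}$, the linear part on the unstable space is twice the identity. The unstable manifold is analytic and there are no resonances. By Poincar\'e's theorem \cite[Chapter 5]{Arn}, the flow on it is analytically conjugate to its linear part. Hence all variables in \eqref{eqn_autonomous} are analytic functions of $t^2$ near $0$.

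It follows that $f$ is analytic in $t^2$, and that $x_j=t^2+t^4h_j(t^2)$ with $h_j$ analytic for each collapsing summand. At $p_{\rm II}$, the equation $(\log x_0)'=2P_0=O(t^2)$ shows that $x_0$ is a positive analytic function of $t^2$.

The tensors $t^4Q_j$ are polynomial on $\mathbb{R}^{n+1}$, because $|X|^2$ times the projection onto the complex, quaternionic or octonionic line through $X$ is quadratic in $X$. So at $p_{\rm I}$ the metric $g=g_{\rm Eucl}+\sum h_jt^4Q_j$ is smooth. At $p_{\rm II}$, the tensor $dt^2+t^2\sum_{\F}Q_j+x_0Q_0$ is a smooth metric on the tautological bundle over $\mathbb{HP}^m$ or $\mathbb{OP}^1$. The remaining terms $h_jt^4Q_j$ are smooth, being pulled back by the blow-down map to $\mathbb{R}^{n+1}$, and they vanish along the zero section.
\end{proof}

\subsection{The conical end}
We use the following comparison. Suppose that $\xi\geq t/2$ on an interval starting at $t_1\geq4$, and let $0\leq\beta\leq2$ and $M>0$. If $\dot y+\xi y\leq Mt^{-\beta}$ wherever $y>0$, then
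\begin{equation}\label{eqn_comparison}
y\leq\max\{t_1^{\beta+1}y(t_1),4M\}\,t^{-\beta-1}.
\end{equation}
This holds because the right side is a strict supersolution.

\begin{lemma}\label{lem_AC}
Along an AC solution, $\xi=t+O(1)$, the limits $\alpha_j=\lim a_j/t$ exist and are positive, and the curvature is $O(t^{-2})$. The AC condition is open in the data $(u,\dot u,\xi)$ at any fixed time, and $\alpha$ is a locally Lipschitz function of these data.
\end{lemma}

\begin{proof}
Since $t\dot u_j\to1$, we have $\xi=t+O(1)$ and $r_j=O(t^{-1})$. The function $y=\xi\dot u_j-1$ satisfies $\dot y+\xi y=\dot\xi\dot u_j+\xi r_j$. Applying \eqref{eqn_comparison} to $\pm y$ gives $y=O(t^{-1})$. So $\dot u_j=t^{-1}+O(t^{-2})$, and $\alpha_j$ exists. Now $r_j=O(t^{-2})$, and a second application gives $y=O(t^{-2})$. Thus $\ddot u_j=r_j-y=O(t^{-2})$, and the Gauss--Codazzi equations give the curvature bound.

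Fix a large $t_1$. Let $(u+\varphi,\xi+\chi)$ be another solution whose data at $t_1$ differ from the given ones by at most $\eta$. As long as $|\varphi|+|\chi|+t|\dot\varphi|\leq1$, we have
$$|\ddot\varphi+\xi\dot\varphi|\leq K(|\varphi|+|\chi|)/t,\qquad |\dot\chi|\leq K|\dot\varphi|/t.$$
Put $M(t)=\eta+\sup_{[t_1,t]}(|\varphi|+|\chi|)$. Then \eqref{eqn_comparison} gives $|\dot\varphi|\leq KM/t^2$. Hence $M(t)\leq K\eta+K\int_{t_1}^tM(t')\,t'^{-2}dt'$, and Gronwall's inequality gives $M\leq K\eta$.

For small $\eta$ the assumed bound therefore persists for all $t$. The second solution is AC, and its $\log\alpha$ differs from that of the first by at most $K\eta$. The constants are uniform for nearby solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_1}]
Existence and item (1) follow from Propositions \ref{prop_limit} and \ref{prop_tip} and Lemma \ref{lem_smooth}.

Every solution of type III meets the local unstable manifold of $p_{\rm III}$ in a level set $\{T=i^{-2}\}$ with $i\in\mathbb{N}$. Since $T'=2T$, these level sets are manifolds of dimension $|I|-1$. By Lemma \ref{lem_AC}, the links of the AC solutions through them form a null set.

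Along an AC solution of type III we have $p\sim t$, so $E\geq0$ by Lemma \ref{lem_monotone}(2). Up to a fixed positive factor, $B$ tends to $\mathcal{Y}(g_*)>0$ as $t\to0$ and to $\mathcal{Y}(\hat g)$ as $t\to\infty$. Also $\omega>0$ for large $t$. If $\omega$ has no zero, then $B$ is non-increasing. Otherwise \eqref{eqn_bohm} shows that $B<0$ at the last zero of $\omega$, and that $B$ is non-increasing afterwards. In both cases $\mathcal{Y}(\hat g)\leq\mathcal{Y}(g_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}]
Here $|I|=4$. By Lemma \ref{lem_smooth}, the smooth germs on each manifold are the orbits with $T,U>0$ in a five-dimensional unstable manifold. So they depend on four parameters. Two of these determine the $t^2$-coefficients of the differences $u_i-u_j$, $i,j\in\F$. By Lemma \ref{lem_AC}, the germs that extend to AC solutions form an open set. The expanding solitons $\gamma$ and $\zeta$ with $s_3,s_4>0$ satisfy $t\dot a_j/a_j\to1$ by \cite[Section 4.2]{Chi24}, so they belong to this set.
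\end{proof}

\section{Ricci solitons with round Hopf fibres}\label{sec_round}

In this section $\lambda=1$ and $d_0>0$. We need a criterion that prevents a positive function from tending to zero at infinity.

\begin{lemma}\label{lem_nodecay}
Along an AC solution, suppose that $\varphi>0$, $|\Delta_f\varphi|\leq K\varphi/t^2$ and $\dot\varphi\geq-K\varphi/t$ for large $t$. Then $\liminf_{t\to\infty}\varphi>0$.
\end{lemma}

\begin{proof}
The function $y=-\dot\varphi/\varphi$ satisfies $y\leq K/t$ and $\dot y+\xi y=y^2-\Delta_f\varphi/\varphi$. The right side is at most $K/t^2$ wherever $y>0$. By \eqref{eqn_comparison}, $y\leq K/t^3$, so $\log\varphi$ is bounded below.
\end{proof}

For a solution with round fibre, define
$$w=\tfrac12\log\rho,\qquad \Gamma=1-\rho/\rho_*,\qquad Z=a\dot w-\Gamma.$$
For $\mathbb{S}^7$, the equation $Z=0$ holds along the $\spin(7)$ metric of Bryant--Salamon \cite{BS}. We use it as a barrier in every dimension.

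\begin{lemma}\label{lem_barrier}
Suppose that $E\geq0$, $\omega>0$, $\rho\leq1$, $\Gamma\neq0$ and $Z=0$ at some time. Then $\Gamma\dot Z<0$ at that time.
\end{lemma}

\begin{proof}
We have $\xi-q=\omega-d_0\dot w/n$ and $|\dot u^\circ|^2=dd_0\dot w^2/n$. At a zero of $Z$, \eqref{eqn_round} gives
$$na\dot Z=-\Gamma\,(na\omega-\Theta),\qquad \Theta:=d_0\Gamma+n(d-1)(1-\rho)+2n\rho/\rho_*.$$
By \eqref{eqn_bohm},
$$(na\omega)^2>\Sigma:=(n-1)\Big(dd_0\Gamma^2+n\big(d(d-1)+d_0A\rho-dd_0\rho^2\big)\Big).$$
So it suffices to show that $\Sigma\geq\Theta^2$. In case $\mathbb{H}$ we have $n\geq7$, $\Theta=3(n-1)+\frac12(n^2+2n+9)\rho$, and
$$\Sigma-\Theta^2=n(n-7)\rho\left((n-1)(n+3)+\tfrac12(n^2+2n+9)\rho\right)\geq0.$$
In case $\mathbb{O}$ we have $\Theta=98-\frac{28}3\rho$ and $\Sigma=98^2+784\rho\left(\frac{158}3-\frac{14}9\rho\right)\geq98^2\geq\Theta^2$.
\end{proof}

\begin{proposition}\label{prop_trichotomy}
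Consider an AC solution whose link has round fibre. Then $\hat\rho>\rho_*$ if it has type I, $\hat\rho<\rho_*$ if it has type II, and $\hat\rho=\rho_*$ if it has type III.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_monotone}(2), the fibre is round for all $t$. Since $p\sim t$, the same lemma gives $p,\dot p,E\geq0$.

\emph{Type III.} The computation in Lemma \ref{lem_smooth} shows that the unstable manifold of $p_{\rm III}$ is two-dimensional in the subsystem with round fibre. It is also two-dimensional in the smaller invariant subsystem where $\rho=\rho_*$ and $P_\ell=P_0$. So the two unstable manifolds agree, and $\rho\equiv\rho_*$.

For the other two types, note that $\omega>0$ for small $t$. By \eqref{eqn_bohm}, $\omega$ cannot vanish while $\rho\leq1$, because $r_s>0$ there.

\emph{Type I.} If $\rho>1$ somewhere, then $\hat\rho>1$ by Lemma \ref{lem_monotone}. So assume $\rho\leq1$. For small $t$ we have $\Gamma<0$ and $Z>0$. By Lemma \ref{lem_barrier}, $Z>0$ as long as $\Gamma<0$.

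\emph{Type II.} Write $a=t+bt^3+O(t^5)$ and $\dot u_0=\beta t+O(t^3)$. At $t=0$, the equation for $u_0$ and the equation $\dot H+|\dot u|^2=1-\dot p$ give
$$(d+1)\beta=Ac_0^{-2}+1,\qquad 6db+d_0\beta\leq1.$$
Therefore
$$\lim_{t\to0}\frac Z{t^2}=3b-\beta+\frac1{\rho_*c_0^2}<\frac{d_0+2d}{c_0^2}\left(\frac1{d-1}-\frac A{2d(d+1)}\right)\leq0.$$
The last step uses $A\geq12$ when $d=3$ and $A=28$ when $d=7$. So $\Gamma>0$ and $Z<0$ for small $t$. By Lemma \ref{lem_barrier}, $Z<0$ as long as $\Gamma>0$.

In both cases, $\varphi=|w-\frac12\log\rho_*|$ satisfies $\dot\varphi\geq-|\Gamma|/a\geq-K\varphi/a$ as long as it is positive. So it never vanishes. By \eqref{eqn_round}, $|\Delta_f\varphi|\leq K\varphi/t^2$ for large $t$. Lemma \ref{lem_nodecay} gives $\hat\rho\neq\rho_*$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_3}]
Only the last assertion remains. Suppose that a smooth complete $\G$-invariant soliton with one end has a link with round fibre and $\hat\rho=\rho_*$. It has exactly one non-principal orbit, at $t=0$. Its isotropy group contains the principal one with a sphere as quotient. So this orbit is a point, the base of the Hopf fibration, $\mathbb{RP}^n$, or, in case $\mathbb{H}$, $\mathbb{CP}^{2m+1}$. Proposition \ref{prop_trichotomy} excludes the first two. In the other two cases $p(0)=0$ and $p\sim t$, so $p,\dot p\geq0$ as in Lemma \ref{lem_monotone}(2).

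Suppose the orbit is $\mathbb{RP}^n$. Then $\dot u(0)=0$ and $\xi(0)=0$, so the fibre is round by Lemma \ref{lem_monotone}(1). Also $E(0)=\dot p(0)\geq0$, which forces $r_s(0)<0$. Hence $\rho(0)>1$, and $\rho$ is non-decreasing. This contradicts $\hat\rho<1$.

Suppose the orbit is $\mathbb{CP}^{2m+1}$, with $a_3(0)=0$. Smoothness requires $\dot a_3(0)=1$, $a_1(0)=a_2(0)$, and $\dot a_j(0)=0$ for $j\neq3$. By \eqref{eqn_difference} and the proof of Lemma \ref{lem_monotone}(2), we may assume that $u_1-u_2$ is non-negative and non-decreasing as long as $a_3\leq a_1$. If $a_3$ reached $a_1$, then Lemma \ref{lem_monotone}(1) would apply with $\ell=3$, and the fibre of the link would not be round. So $a_3<a_1$ for all $t$. Since $u_1-u_2\to0$ at infinity, it follows that $a_1\equiv a_2$.

As in Lemma \ref{lem_monotone}, $\rho$ is non-decreasing wherever it exceeds $1$, so $\rho\leq1$. Hence $r_0,r_1>0$, which gives $\dot u_0,\dot u_1\geq0$ and $\xi\geq\dot u_3$. Put $Y=a_3/a_1<1$. By \eqref{eqn_difference},
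$$\Delta_f\log Y=-\frac{Y^2(1-Y^2)(4+4m\rho^2)}{a_3^2}.$$
The function $\tilde Z=a_3\dot Y/Y-\sqrt2(1-Y^2)$ equals $1-\sqrt2$ at $t=0$. At a zero of $\tilde Z$,
$$a_3\dot{\tilde Z}\leq-Y^2(1-Y^2)(4+4m\rho^2)+4Y^2(1-Y^2)<0.$$
So $\tilde Z<0$ for all $t$. Lemma \ref{lem_nodecay} now applies to $\varphi=-\log Y$, and it contradicts $Y\to1$.
\end{proof}

\section{Classification of steady Ricci solitons}\label{sec_steady}

In this section $\lambda=0$ and $d_0>0$. Consider a complete soliton as in Theorem \ref{thm_4}. It has type I or II. Its scalar curvature is $\dot p+Hp=E-p^2$, which is non-negative by Chen's theorem on complete steady solitons \cite{Che}. So the constant $E$ is non-negative. Then $Np=\int_0^tNE\geq0$, and $\dot p\geq0$ by Lemma \ref{lem_monotone}(2).

It follows that $\dot H=-|\dot u|^2-\dot p\leq-H^2/n$. A negative value of $H$ would lead to blow-up in finite time, so
\begin{equation}\label{eqn_H}
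H\geq0.
\end{equation}
For $t\geq1$ we therefore have $N\geq cv$, $v\geq c$ and $0\leq\xi\leq K$. Since $(Nq)^\cdot=Nr_\ell>0$, we have $q>0$. Moreover $a\to\infty$. Otherwise $\dot q\geq c-Kq$ by Lemma \ref{lem_curvature}(1), and $q$ would stay bounded away from zero.

\begin{lemma}\label{lem_steady}
Suppose that the first assertion of Theorem \ref{thm_4} fails. Then there are a non-empty set $J\subset I$ and a constant $c>0$ such that, for large $t$:
\begin{enumerate}
\item $r_\ell-r_j\geq cr_\ell$ and $\dot u_\ell\geq\dot u_j$ for $j\in J$;
\item $vr_\ell\geq c$;
\item $r_s\leq-cr_\ell$ whenever $u_\ell-u_j$ is sufficiently large for all $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_\ell$, and in case $\mathbb{H}$ let $y\geq z$ be the other two fibre components. By Lemma \ref{lem_monotone}(2), there are two possibilities. In each, the inequality $\dot u_\ell\geq\dot u_j$ comes from that lemma.

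\emph{First possibility: we are in case $\mathbb{H}$, and $y\leq(1-\delta)x$ for large $t$, with $\delta>0$.} Let $J=\F\backslash\{\ell\}$. We have
$$\frac{2\delta x}{yz}+\frac{4mx}{x_0^2}\leq r_\ell\leq\frac{2x}{yz}+\frac{4mx}{x_0^2}.$$
So \eqref{eqn_difference} gives $r_\ell-r_j\geq\delta^2r_\ell$, which is (1). Next, $r_\ell\geq2\delta/z$ and $r_\ell\geq2/x+4mx/x_0^2\geq1/x_0$. Hence $r_\ell\geq c/\min_jx_j\geq cv^{-2/n}$, and (2) follows from $v\geq c$. Finally,
$$r_s=\frac{2(2xy+2yz+2zx-x^2-y^2-z^2)}{xyz}+\frac{4m(4m+8)}{x_0}-\frac{4m(x+y+z)}{x_0^2}.$$
The middle term is at most $2mx/x_0^2+K/x$. When $y/x$ is small, it follows that $r_s\leq-x/(yz)-2mx/x_0^2\leq-r_\ell/2$.

\emph{Second possibility: we are in case $\mathbb{O}$ or $y\equiv x$, and $\rho\geq1+\delta$ for large $t$.} Let $J=\{0\}$. Now $\rho^2\leq xr_\ell\leq K\rho^2$. By \eqref{eqn_round}, or by \eqref{eqn_base} with $\sigma\geq1$, we have $x(r_\ell-r_0)\geq c\rho^2$. This gives (1). All $r_j$ with $j\in\F$ are positive, so all the corresponding $a_j$ increase. Hence $v\geq c\max\{1,x_0^{d_0/2}\}\geq cx_0$. Since $r_\ell\geq\rho/x_0\geq1/x_0$, we obtain (2). Item (3) follows from $xr_s\leq K\rho-d_0\rho^2$.
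\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_4}]
Suppose that the first assertion fails, and use Lemma \ref{lem_steady}. By item (2), $(Nq)^\cdot=Nr_\ell\geq c$, so $Nq\to\infty$. By item (1),
$$\big(N(\dot u_\ell-\dot u_j)\big)^\cdot\geq c\,(Nq)^\cdot\qquad(j\in J).$$
So eventually $\dot u_\ell-\dot u_j\geq cq/2$. Since $a\to\infty$, we get $u_\ell-u_j\to\infty$ for $j\in J$. Item (3) now gives $(NH)^\cdot=Nr_s\leq-c(Nq)^\cdot$ for large $t$. Thus $NH\to-\infty$, which contradicts \eqref{eqn_H}.

It remains to identify the parameters. In case $\mathbb{H}$, two of $a_1,a_2,a_3$ coincide, so the soliton is $Sp(m+1)U(1)$-invariant. By \cite[Section 3]{Chi24}, the non-flat steady germs with this symmetry are, up to homothety, the curves $\zeta(s_1,s_2,0,s_4)$ with $s_1>0$ and the curves $\gamma(s_1,s_2,0,s_4)$, with the other parameters of arbitrary sign. The linearizations given there show the following for small $t$. If $s_2<0$, the one-dimensional fibre summand is strictly the longest. If $s_1<0$ along $\gamma$, the repeated fibre length exceeds $a_0$. If $s_4<0$, then $E<0$. We have excluded all three. The same argument applies to $\tilde\gamma$.
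\end{proof}

\end{document}
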